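\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\complex}{\mathfrak{K}}
\newcommand{\CC}[2]{\mathcal{CC}(#1;#2)}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator*{\E}{\mathbf{E}}

\title{A Short Proof that Chevalley Groups Give\\ High-Dimensional Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

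\begin{document}
\maketitle

\begin{abstract}
O'Donnell and Pratt (CCC 2022) attached a bounded-degree coset complex to each finite Chevalley group of rank at least~$2$ and characteristic $p>3$. Outside type~$G_2$, they showed that these complexes are strongly explicit spectral high-dimensional expanders, with the group acting simply transitively on the top faces. We give a short proof of their theorem, for the same complexes and with the same bound $\sqrt{2/p}$ on the one-dimensional links. The proof uses no normal form for the vertex stabilizers and no type-by-type computation, and it treats the universal and adjoint groups at once.
\end{abstract}

\section{Introduction}

In 2022, O'Donnell and Pratt showed that almost every untwisted finite group of Lie type is a symmetry group of a sparse high-dimensional expander (HDX):

\begin{theorem}[\cite{OP22}, informal]\label{thm:informal}
Fix an irreducible root system $\Phi\ne G_2$ of rank $d\ge2$, a number $\lambda>0$, and a large enough prime~$p$. There is a strongly explicit family $(\complex_m)$ of bounded-degree, $d$-dimensional, $\lambda$-spectral HDXs such that the Chevalley group of type $\Phi$ over $\F_{p^m}$ acts simply transitively on the maximal faces of~$\complex_m$.
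\end{theorem}

This is a high-dimensional counterpart of the Babai--Kantor--Lubotzky problem~\cite{BKL89} of making finite simple groups into expander graphs. The construction and the case $\Phi=A_d$ are due to Kaufman and Oppenheim~\cite{KO18}, and Harsha and Saptharishi~\cite{HS24} gave an elementary matrix treatment of that case. Later, Grave de Peralta and Valentiner-Branth~\cite{GV24} used Kac--Moody--Steinberg groups to obtain a wider class of complexes. Theirs include complexes for all Chevalley types, built from different subgroups. Coset complexes of these kinds now appear in work on cosystolic expansion~\cite{OS24}, local list decoding~\cite{DHIP26}, and PCPs~\cite{OS25,DOV26}.

\subsection{Our goal}

The complexes take a few lines to define, but their analysis in~\cite{OP22} is long. Connectivity is derived from a polarization identity, a four-case calculation with iterated commutators, and a degree-doubling induction. The links are identified by means of a graded normal form, proved for every ordering of the roots. Eigenvalues are then computed in coordinates, in three cases, and the adjoint groups need an extra argument about the center. Our aim is a proof that needs none of these steps.

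\paragraph{Results.}
We prove all five parts of the main theorem of~\cite{OP22}; see Theorem~\ref{thm:main}. The outside inputs are textbook facts about root systems, Chevalley groups and coset complexes, the Schwartz--Zippel lemma, and standard algorithms for the explicitness claim. As in~\cite{OP22}, Theorem~\ref{thm:informal} then follows by trickling down~\cite{Opp18}. The proof also covers characteristic~$3$ when $\Phi\neq G_2$, an extension announced in a footnote of~\cite{OP22}.

One side claim needs correcting. The degree is said in~\cite{OP22} to be $p^{\Theta(d^2)}$, but in type $A_d$ it is $p^{\Theta(d^3)}$ (Remark~\ref{rem:degree}). We prove the bound $p^{O(d^3)}$ for those complexes. The same proof applies to a thinner variant, which does have degree $p^{O(d^2)}$.

\subsection{Our approach}

The complex is built from a set $\calS$ of $d+1$ roots that sum to zero, with a small group of root elements attached to each. Three things have to be shown.

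\emph{The small groups generate everything.} One induction on height (Lemma~\ref{lem:layers}) shows that the coefficients of available root elements multiply when their roots add. The same induction bounds the degree. Adding a root and subtracting it again then shows that the available coefficients form an ideal of the field, hence the whole field.

\emph{The subgroups intersect as expected.} Since the roots of $\calS$ sum to zero, two of the relevant subgroups can be made block upper and block lower triangular simultaneously. Their intersection is then read off the diagonal blocks, without knowing what the subgroups' elements look like. This is the largest saving.

\emph{The one-dimensional links expand.} Here we keep the idea of~\cite{OP22}: two steps in a link make one step of a walk on an abelian group, and Schwartz--Zippel bounds its eigenvalues. We run the walk on an ambient abelian group, so the vertices of the link never have to be parameterized.

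The tools themselves are classical. The height filtration is the usual central series of a unipotent group \cite[Sec.~5.3]{Car89}, and we use it as in the standard proof that a nilpotent group is generated by any set that generates its abelianization. The block argument is the fact that opposite parabolic subgroups meet in their Levi factor. For related eigenvalue bounds phrased as angles between subgroups, see \cite{EJ10,CCKW22}.

\subsection{An example}

Take $\SL_3(\F)$, where $\F=\F_p(\xi)$, and let $V=\{a+b\xi: a,b\in\F_p\}$. The three small groups are
\[
A=\left\{\left[\begin{array}{cc|c}1&t&\\&1&\\\hline&&1\end{array}\right]\right\},\qquad
B=\left\{\left[\begin{array}{cc|c}1&&\\&1&t\\\hline&&1\end{array}\right]\right\},\qquad
C=\left\{\left[\begin{array}{cc|c}1&&\\&1&\\\hline t&&1\end{array}\right]\right\},
\]
with $t$ ranging over~$V$. The vertices of the complex are the cosets of $\langle A,B\rangle$, $\langle B,C\rangle$ and $\langle A,C\rangle$. For the blocks drawn, $\langle A,B\rangle$ is upper triangular and $\langle A,C\rangle$ is lower triangular, so a common element $g$ is block diagonal. Write $g$ as a word in $A$ and $B$, and erase the off-diagonal block of every letter. This leaves $g$ unchanged and turns each letter from $B$ into the identity. Hence $\langle A,B\rangle\cap\langle A,C\rangle=A$. The proof for $E_8$ is the same, with more blocks.

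\subsection{Outline}

Section~\ref{sec:prelim} lists the standard facts that we use. Section~\ref{sec:construct} defines the complex, states the theorem, and gives the three arguments above. Section~\ref{sec:concl} assembles them.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\F=\F_p(\xi)$ is the field of order $q=p^m$, where $m\ge2$.\footnote{For $m=1$ take $\xi=1$. Nothing changes, except that the links in Theorem~\ref{thm:main}(4) are $p$-regular.} A \emph{subspace} of $\F$ is an $\F_p$-subspace, or equivalently an additive subgroup. For subspaces $Y,Y'$ we let $YY'$ be the span of all products $yy'$, and we put $Y^0=\F_p$. Commutators are $[g,h]=g^{-1}h^{-1}gh$.

\subsection{High-dimensional spectral expansion}

Let $\complex$ be a pure $d$-dimensional simplicial complex, and let $\complex(i)$ be its set of faces with $i+1$ vertices. The \emph{link} of a face $\sigma$ is $\{\tau\setminus\sigma:\sigma\subseteq\tau\in\complex\}$. We write $K_\sigma$ for the $1$-skeleton of the link, each edge being weighted by the number of maximal faces through it, and $\lambda_2(K_\sigma)$ for the second largest eigenvalue of its random walk. The complex is a \emph{$\lambda$-spectral HDX} if $\lambda_2(K_\sigma)\le\lambda$ whenever $\dim\sigma\le d-2$. This includes $\sigma=\emptyset$.

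\begin{theorem}[Trickling down \cite{Opp18}]\label{thm:trickle}
Suppose that $K_\sigma$ is connected whenever $\dim\sigma\le d-2$, and that $\lambda_2(K_\sigma)\le\eta\le1/d$ whenever $\dim\sigma=d-2$. Then $\complex$ is an $\frac{\eta}{1-(d-1)\eta}$-spectral HDX.
\end{theorem}

We call a family $(\complex_m)$ \emph{strongly explicit} if consecutive members have sizes within a constant factor of each other, and time polylogarithmic in the size suffices to count the vertices and to list the maximal faces through a given vertex.

\subsection{Coset complexes}

Let $(H_i)_{i\in I}$ be subgroups of a finite group~$G$. The \emph{coset complex} $\CC{G}{(H_i)_{i\in I}}$ has vertex set $\bigsqcup_i G/H_i$, and one maximal face $\{gH_i:i\in I\}$ for each coset of $\bigcap_iH_i$. It is pure of dimension $|I|-1$. The \emph{type} of a face is the set of indices that occur in it. Left multiplication by $G$ preserves types and is transitive on maximal faces, and the face $\{H_i:i\in I\}$ has stabilizer $\bigcap_i H_i$.

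\begin{fact}[\cite{AH93}; see {\cite[Sec.~3]{HS24}} for short proofs]\label{fact:coset}
If $|I|\ge2$, the complex is connected exactly when the $H_i$ generate~$G$. The link of a face of type $T\ne\emptyset$ is isomorphic to $\CC{H_T}{(H_T\cap H_i)_{i\notin T}}$, where $H_T=\bigcap_{i\in T}H_i$.
\end{fact}

\subsection{Root systems}

Let $\Phi\subset\R^d$ be an irreducible reduced root system of rank $d\ge2$, with simple roots $\Pi=\{\alpha_1,\dots,\alpha_d\}$. We recall from \cite[Ch.~VI]{Bou02} that $|\Phi|=\Theta(d^2)$, and that the coordinates of a root in the basis $\Pi$ have a common sign and absolute value at most~$6$. Also, any nonempty connected set of nodes in the Dynkin diagram sums to a root. In particular $\alpha_1+\dots+\alpha_d\in\Phi$, and every $\alpha\in\Pi$ has a neighbor $\beta\in\Pi$ with $\alpha+\beta\in\Phi$.

For a linearly independent set $\Psi\subset\Phi$, let $\Psi^+$ be the set of roots $\gamma=\sum_{\alpha\in\Psi}n_\alpha\alpha$ with all $n_\alpha\in\N=\{0,1,2,\dots\}$. The \emph{height} of such a root is $\hgt(\gamma)=\sum n_\alpha$. Clearly $|\Psi^+|\le|\Phi|/2$.

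\begin{fact}\label{fact:roots}
\textup{(a)} If $\gamma\in\Psi^+\setminus\Psi$, then $\gamma-\alpha\in\Psi^+$ for some $\alpha\in\Psi$.

\textup{(b)} If $\Phi\ne G_2$ and $\alpha,\beta$ are independent roots with $\|\alpha\|\le\|\beta\|$, then $\{\alpha,\beta\}^+\subseteq\{\alpha,\ \beta,\ \beta+\alpha,\ \beta+2\alpha\}$.
\end{fact}
\begin{proof}
(a) Since $0<\gamma\cdot\gamma=\sum n_\alpha(\gamma\cdot\alpha)$, some $\alpha$ has $n_\alpha>0$ and $\gamma\cdot\alpha>0$. Distinct roots at an acute angle differ by a root \cite[Sec.~9.4]{Hum72}.

(b) Outside $G_2$, a string $\gamma,\gamma+\delta,\gamma+2\delta,\dots$ of roots has at most three terms, and three terms force $\|\delta\|<\|\gamma\|$ \cite[Sec.~9.4]{Hum72}. Now climb by height using~(a). At height $3$ this excludes $\alpha+2\beta$. At height $4$ it excludes $\beta+3\alpha$, and $2\beta+2\alpha$ would be twice a root.
\end{proof}

\subsection{Chevalley groups}

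Let $G$ be either the universal Chevalley group of type $\Phi$ over~$\F$ (the group given by the Steinberg presentation) or the adjoint one (its quotient by the center). Each has a faithful matrix realization with the following properties. We never need to distinguish the two.

\begin{fact}[{\cite[Chs.~3 and~6]{Ste16}, \cite[Sec.~5.2]{Car89}}]\label{fact:chev}
The group $G$ acts faithfully on an $\F$-vector space $W=\bigoplus_{\mu\in\R^d}W_\mu$, whose dimension is finite and independent of~$\F$. It is generated by the images of injective homomorphisms $x_\alpha\colon(\F,+)\to G$, for $\alpha\in\Phi$, which satisfy:
\begin{enumerate}
\item[\textup{(a)}] $x_\alpha(t)=1+\sum_{k\ge1}t^kE_{\alpha,k}$, where the $E_{\alpha,k}$ are fixed integer matrices read modulo~$p$, and $E_{\alpha,k}W_\mu\subseteq W_{\mu+k\alpha}$.
\item[\textup{(b)}] For roots $\gamma\ne-\delta$ there are integers $C_{ij}=C_{ij}^{\gamma,\delta}$ such that
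\[
[x_\gamma(s),x_\delta(t)]=\prod_{\substack{i,j\ge1\\ i\gamma+j\delta\in\Phi}}x_{i\gamma+j\delta}(C_{ij}s^it^j),
\]
the factors being ordered by $i+j$. If $\gamma+\delta\in\Phi$ then $|C_{11}|\in\{1,2,3\}$, and the value $3$ occurs only for $\Phi=G_2$.
\end{enumerate}
\end{fact}

\subsection{Computation within the Chevalley groups}\label{sec:comp}

By \cite[Thm.~25]{Ste16},
\begin{equation}\label{eq:order}
|G|=\frac1z\,q^{|\Phi|/2}\prod_{i=1}^d(q^{e_i}-1),
\end{equation}
where the integers $e_i\ge2$ depend only on $\Phi$ and sum to $|\Phi|/2+d$. Here $z=1$ for the universal group, and for the adjoint group $z\le d+1$ is the (easily computed) order of the center that was divided out.

For fixed $p$ and $\Phi$, the field $\F$ can be constructed deterministically in time $\poly(m)$ \cite{Sho90}. Elements of $G$ are matrices of constant size over~$\F$, so they can be multiplied and compared in time $\poly(m)$. If an intrinsic encoding of $G$ is preferred, one can convert between matrices and Bruhat normal forms in the same time~\cite{CMT04}.

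\section{The Construction}\label{sec:construct}

From now on $p$ is odd, and $p>3$ if $\Phi=G_2$. Thus the constant $C_{11}$ of Fact~\ref{fact:chev}(b) is invertible modulo~$p$. Put
\[
\alpha_0=-(\alpha_1+\dots+\alpha_d),\qquad \calS=\{\alpha_0,\alpha_1,\dots,\alpha_d\}\subset\Phi.
\]
The roots in $\calS$ sum to zero, and any $d$ of them form a basis of $\R^d$.

\begin{definition}
Attach to each $\alpha\in\calS$ a subspace $V_\alpha\subseteq\F$, in one of two ways.
\begin{itemize}
\item \emph{Standard:} $V_\alpha=\F_p+\F_p\xi$ for every $\alpha\in\calS$.
\item \emph{Thin:} $V_{\alpha_0}=\F_p\xi$, and $V_\alpha=\F_p$ for $\alpha\in\Pi$.
\end{itemize}
For $I\subseteq\calS$ let $X_I=\langle x_\alpha(V_\alpha):\alpha\in I\rangle$. Finally, let $H_\alpha=X_{\calS\setminus\{\alpha\}}$ and
\[
\complex=\complex_m=\CC{G}{(H_\alpha)_{\alpha\in\calS}}.
\]
\end{definition}

The standard choice gives exactly the complex of~\cite{OP22}. The thin coefficients are borrowed from~\cite{GV24}, where $\alpha_0$ is instead the negative of the highest root.

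\begin{theorem}\label{thm:main}
For $G$ universal or adjoint, $\complex$ is a pure $d$-dimensional complex with the following properties.
\begin{enumerate}
\item It has $p^{\Theta(m)}$ vertices, with implied constants depending only on~$\Phi$. For fixed $\Phi$ and~$p$, the family $(\complex_m)$ is strongly explicit.
\item Each vertex lies in at most $\Delta=p^{c}$ maximal faces, where $c$ depends only on~$\Phi$. One can take $c=O(d^3)$ for the standard choice and $c=O(d^2)$ for the thin one.
\item The link of every face of dimension at most $d-2$ is connected.
\item If $\Phi\ne G_2$ and $\sigma\in\complex(d-2)$, then $K_\sigma$ is bipartite and $\lambda_2(K_\sigma)\le\sqrt{2/p}$. It is $p^2$-regular for the standard choice and $p$-regular for the thin one.
\item The action of $G$ on the maximal faces is simply transitive.
\end{enumerate}
\end{theorem}

Applying Theorem~\ref{thm:trickle} with $\eta=\sqrt{2/p}$ gives the precise form of Theorem~\ref{thm:informal}.

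\begin{corollary}
If $\Phi\ne G_2$ and $p\ge2d^2$, then $(\complex_m)$ is a strongly explicit, bounded-degree family of $\lambda$-spectral HDXs with $\lambda=1/(\sqrt{p/2}-d+1)$.
\end{corollary}

\subsection{Global connectivity of the coset complex}

We begin with the lemma that controls both generation and degree.

\begin{lemma}\label{lem:layers}
Let $\Psi\subset\Phi$ be linearly independent, let $Y_\alpha\subseteq\F$ be a subspace for each $\alpha\in\Psi$, and let $X=\langle x_\alpha(Y_\alpha):\alpha\in\Psi\rangle$. For $\gamma=\sum n_\alpha\alpha\in\Psi^+$ put $Y_\gamma=\prod_\alpha Y_\alpha^{n_\alpha}$. Then
\[
|X|\le\prod_{\gamma\in\Psi^+}|Y_\gamma|,\qquad\text{and}\qquad x_\gamma(Y_\gamma)\subseteq X\ \text{ for all }\gamma\in\Psi^+.
\]
\end{lemma}
\begin{proof}
Let $N_h=\langle x_\gamma(Y_\gamma):\hgt(\gamma)\ge h\rangle$. Then $X\subseteq N_1$, and $N_h=1$ for large~$h$. Since $Y_\gamma^iY_\delta^j=Y_{i\gamma+j\delta}$, Fact~\ref{fact:chev}(b) puts the commutator of a generator of $N_h$ with a generator of $N_1$ into $N_{h+1}$. So each $N_h$ is normal in $N_1$, and $N_h/N_{h+1}$ is central in $N_1/N_{h+1}$. In particular $N_h/N_{h+1}$ is abelian. It is generated by the images of the groups $x_\gamma(Y_\gamma)$ with $\hgt(\gamma)=h$, and the bound on $|X|$ follows.

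Next we show by induction that $N_h$ lies in the subgroup $XN_{h+1}$. This is clear for $h=1$. Let $\gamma$ have height $h\ge2$, and use Fact~\ref{fact:roots}(a) to write $\gamma=\delta+\alpha$ with $\delta\in\Psi^+$ and $\alpha\in\Psi$. Take $s\in Y_\delta$ and $t\in Y_\alpha$. By induction $x_\delta(s)=gy$ with $g\in X$ and $y\in N_h$. Modulo $N_{h+1}$ the element $y$ is central and root elements of height above $h$ vanish, so
\[
x_\gamma(C_{11}st)\equiv[x_\delta(s),x_\alpha(t)]\equiv[g,x_\alpha(t)]\in X.
\]
The elements $C_{11}st$ generate $Y_\gamma$ additively, which completes the induction. Therefore $N_1\subseteq XN_2\subseteq XN_3\subseteq\dots\subseteq X$.
\end{proof}

\begin{proposition}\label{prop:gen}
$X_\calS=G$.
\end{proposition}
\begin{proof}
For $\gamma\in\Phi$, consider the subspace $R_\gamma=\{t\in\F:x_\gamma(t)\in X_\calS\}$. Lemma~\ref{lem:layers} with $Y_\alpha=R_\alpha$ says that
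\begin{equation}\label{eq:mult}
\prod_{\alpha\in\Psi}R_\alpha^{n_\alpha}\subseteq R_\gamma\qquad\text{whenever $\Psi$ is independent and }\gamma=\sum_{\alpha\in\Psi}n_\alpha\alpha\in\Psi^+.
\end{equation}
For each $\beta\in\Pi$ we have $1\in R_\beta$. We also have $\xi\in R_{-\beta}$, by \eqref{eq:mult}, because $-\beta$ is the sum of $\alpha_0$ and the other simple roots.

Given $\alpha\in\Pi$, choose $\beta\in\Pi$ with $\alpha+\beta\in\Phi$. Using \eqref{eq:mult} twice,
\[
\xi R_\alpha\subseteq R_\alpha R_\beta R_{-\beta}\subseteq R_{\alpha+\beta}R_{-\beta}\subseteq R_\alpha.
\]
Negating all the roots gives $\xi R_{-\alpha}\subseteq R_{-\alpha}$ as well. Hence $R_\alpha$ and $R_{-\alpha}$ are nonzero ideals of $\F_p[\xi]=\F$, so both equal~$\F$. Now \eqref{eq:mult} with $\Psi=\Pi$ and $\Psi=-\Pi$ gives $R_\gamma=\F$ for every root~$\gamma$.
\end{proof}

\subsection{Structure of the links}

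\begin{proposition}\label{prop:int}
If $\alpha\in I\subsetneq\calS$, then $X_I\cap H_\alpha=X_{I\setminus\{\alpha\}}$.
\end{proposition}
\begin{proof}
The inclusion $\supseteq$ is obvious. For the other, pick $\beta\in\calS\setminus I$. Since $\calS\setminus\{\beta\}$ is a basis, there is a linear functional $\varphi$ on $\R^d$ that is $1$ on $\alpha$ and $0$ on $\calS\setminus\{\alpha,\beta\}$. Since $\calS$ sums to zero, $\varphi(\beta)=-1$.

Group the spaces $W_\mu$ into blocks according to the value of $\varphi(\mu)$, in decreasing order. By Fact~\ref{fact:chev}(a), $x_\alpha(t)$ is block upper triangular with identity diagonal blocks, $x_\beta(t)$ is block lower triangular, and $x_\gamma(t)$ is block diagonal for the remaining $\gamma\in\calS$. So $X_I$ is block upper triangular and $H_\alpha$ is block lower triangular. Any $g\in X_I\cap H_\alpha$ is therefore block diagonal.

Erasing the off-diagonal blocks is a homomorphism on invertible block upper triangular matrices. Apply it to an expression for $g$ as a word in the generators of~$X_I$. It fixes $g$, sends the letters $x_\alpha(t)$ to~$1$, and fixes all other letters. Hence $g\in X_{I\setminus\{\alpha\}}$.
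\end{proof}

\begin{corollary}\label{cor:links}
We have $\bigcap_{\alpha\in\calS}H_\alpha=1$. The link of a face of type $\calS\setminus I$ is isomorphic to $\CC{X_I}{(X_{I\setminus\{\alpha\}})_{\alpha\in I}}$, and it is connected if $|I|\ge2$.
\end{corollary}
\begin{proof}
Induction on $|T|$ using Proposition~\ref{prop:int} gives $\bigcap_{\alpha\in T}H_\alpha=X_{\calS\setminus T}$ for every nonempty $T\subseteq\calS$. Taking $T=\calS$ proves the first claim. The description of the links follows from Fact~\ref{fact:coset} if $I\ne\calS$, and from Proposition~\ref{prop:gen} if $I=\calS$. When $|I|\ge2$, each generator of $X_I$ lies in some $X_{I\setminus\{\alpha\}}$, so Fact~\ref{fact:coset} gives connectivity.
\end{proof}

\subsection{Expansion of links}

Let $\sigma\in\complex(d-2)$ have type $\calS\setminus\{\alpha,\beta\}$, with the roots named so that $\|\alpha\|\le\|\beta\|$. Put $A=x_\alpha(V_\alpha)$, $B=x_\beta(V_\beta)$ and $U=\langle A,B\rangle$. Proposition~\ref{prop:int} gives $A\cap B\subseteq A\cap H_\alpha=1$. So by Corollary~\ref{cor:links}, $K_\sigma$ is the connected bipartite graph on $U/A\sqcup U/B$ with one edge $\{gA,gB\}$ for each $g\in U$. Its degrees on the two sides are $|V_\alpha|$ and $|V_\beta|$.

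\begin{proposition}\label{prop:exp}
If $\Phi\ne G_2$, then $\lambda_2(K_\sigma)\le\sqrt{2/p}$.
\end{proposition}
\begin{proof}
Let $L$ be generated by $x_\beta(\F)$, $x_{\beta+\alpha}(\F)$ and $x_{\beta+2\alpha}(\F)$. Here and below, terms indexed by non-roots are omitted. By Facts~\ref{fact:roots}(b) and~\ref{fact:chev}(b), $L$ is abelian, and there are integers $c_1,c_2$ such that $a=x_\alpha(s)$ and $b=x_\beta(t)$ satisfy
\begin{equation}\label{eq:conj}
a^{-1}ba=b\,[b,a]=x_\beta(t)\,x_{\beta+\alpha}(c_1st)\,x_{\beta+2\alpha}(c_2s^2t)\in L.
\end{equation}
Two steps of the random walk on $K_\sigma$ lead from $gA$ to $ga^{-1}B$ to $g(a^{-1}ba)A$, where $a\in A$ and $b\in B$ are uniform and independent.

Write $\lambda=\lambda_2(K_\sigma)$. We may assume $\lambda>0$, and $\lambda<1$ by connectivity. A $\lambda$-eigenfunction $f$ cannot vanish on a whole side of the graph. Define $F(g)=f(gA)$ for $g\in U$, and $F(g)=0$ for $g\in G\setminus U$. Then $F\neq0$, and $\E_{a,b}F(g\,a^{-1}ba)=\lambda^2F(g)$ for all $g\in G$. Restricting to a coset $g_0L$ on which $F$ is nonzero, we see that $\lambda^2$ is an eigenvalue of the walk on the abelian group $L$ with steps $a^{-1}ba$. So for some character $\chi$ of~$L$,
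\[
\lambda^2=\E_{a,b}\chi(a^{-1}ba)=\Pr_a\bigl[\chi(a^{-1}ba)=1\text{ for all }b\in B\bigr].
\]
The second equality holds because $b\mapsto\chi(a^{-1}ba)$ is a character of $B$ for each fixed~$a$.

Since $\lambda<1$, we can fix $b=x_\beta(t)\in B$ such that $\chi(a^{-1}ba)\ne1$ for some $a\in A$. Write $\chi(x_{\beta+j\alpha}(u))=\omega^{\ell_j(u)}$, where $\omega=e^{2\pi i/p}$ and each $\ell_j\colon\F\to\F_p$ is linear. By \eqref{eq:conj}, $\chi(a^{-1}ba)=\omega^{P(s)}$ for $a=x_\alpha(s)$, where
\[
P(s)=\ell_0(t)+\ell_1(c_1st)+\ell_2(c_2s^2t).
\]
This is a nonzero polynomial of degree at most $2$ in the $\F_p$-coordinates of $s\in V_\alpha$. By the Schwartz--Zippel lemma \cite{Sch80,Zip79}, $\lambda^2\le\Pr_s[P(s)=0]\le2/p$.
\end{proof}

\section{Concluding}\label{sec:concl}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Items~3 and~5 follow from Corollary~\ref{cor:links}. Item~4 is Proposition~\ref{prop:exp} together with the paragraph before it.

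For item~2, a vertex of type $\alpha_j$ lies in $|H_{\alpha_j}|$ maximal faces. Apply Lemma~\ref{lem:layers} with $\Psi=\calS\setminus\{\alpha_j\}$ and $Y_\alpha=V_\alpha$. For the thin choice each $Y_\gamma$ is one-dimensional, so $|H_{\alpha_j}|\le p^{|\Phi|/2}$. For the standard choice $Y_\gamma$ is spanned by $1,\xi,\dots,\xi^{\hgt(\gamma)}$. A root $\sum_{i\ge1}n_i\alpha_i$ has coordinates $n_i-n_j$ in the basis $\Psi$, where $n_0=0$, so its height is at most $6d$. Hence $|H_{\alpha_j}|\le p^{(6d+1)|\Phi|/2}$.

For item~1, there are $\sum_{\alpha\in\calS}|G|/|H_\alpha|$ vertices. Lemma~\ref{lem:layers} also gives $|H_\alpha|\le q^{|\Phi|/2}$, so by \eqref{eq:order} each summand lies between $q$ and $q^{|\Phi|+d}$. The total is thus $p^{\Theta(m)}$. Now fix $p$ and~$\Phi$. The groups $H_\alpha$ have bounded order, so the total is $\Theta(q^{|\Phi|+d})$, and it changes by a bounded factor when $m$ increases by~$1$. We can list each $H_\alpha$ in time $\poly(m)$ by closing its generators under multiplication, and \eqref{eq:order} then gives the exact number of vertices. Name the vertex $gH_\alpha$ by $\alpha$ and the lexicographically first matrix in the coset. The maximal faces through it are $\{ghH_\beta:\beta\in\calS\}$ for $h\in H_\alpha$, and listing them takes a bounded number of the operations in Section~\ref{sec:comp}.
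\end{proof}

\begin{remark}\label{rem:degree}
The exponent $O(d^3)$ cannot be improved for the standard choice. Let $G=\SL_{d+1}(\F)$ and $m>d$. By Lemma~\ref{lem:layers}, $H_{\alpha_0}$ contains every upper unitriangular matrix whose $(i,j)$ entry is a polynomial in $\xi$ of degree at most $j-i$. Hence $\log_p|H_{\alpha_0}|\ge\sum_{h=1}^d(d+1-h)(h+1)=\Theta(d^3)$. This agrees with the product formula for the orders of these subgroups in~\cite{OP22}, so the exponent $\Theta(d^2)$ stated there is only a slip in evaluating that formula.
\end{remark}

\subsection{Further questions}

Like the theorem of~\cite{OP22}, Theorem~\ref{thm:main} makes no spectral claim for $G_2$, although its other four items hold in that type. The obstacle is that the conjugates $a^{-1}ba$ in \eqref{eq:conj} no longer commute. HDXs of type $G_2$ are known by other arguments; see~\cite{GV24}, and also Pratt's thesis~\cite{Pra23}, which is cited in~\cite{OS24} for the extension to all Chevalley groups. Is there an argument as short as Proposition~\ref{prop:exp} that gives a bound $O(p^{-1/2})$ in every type at once?

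Proposition~\ref{prop:int} uses nothing about $G$ except a graded representation and $d+1$ spanning vectors that sum to zero. It would be interesting to see whether the other two steps carry over to the twisted groups of Lie type as easily.

\end{document}
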